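\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{not-dfn}[thm]{Notation-Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\jac}{jac}

\title[Integral bases, conductors, and Jacobian numbers]{On integral bases, conductors, and Jacobian numbers over imperfect fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
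Let $R$ be a discrete valuation ring over an imperfect field $K$ of characteristic $p$.
Nagamachi and Takamatsu expressed the conductor and the $\delta$-invariant of $R\otimes_{K}K(x^{1/p})$ through one integer $q(x)$, and deduced that the Jacobian number of a regular curve equals its genus change multiplied by $2p/(p-1)$.
We give short elementary proofs of both results in their full generality.
The first is read off from an explicit basis of the normalization.
The second then follows from a triangular presentation of the module of differentials of $R^{1/p}$.
We also shorten the proof of their theorem on the $p$-power torsion of Picard schemes.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $K$ be a field of characteristic $p>0$ and $C$ a proper regular geometrically integral curve over $K$.
An inseparable extension of $K$ can make $C$ singular, and normalizing then lowers the genus.
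Tate \cite{Ta} showed that twice the drop is a multiple of $p-1$ (see also \cite{Sc}).
Local forms of this divisibility, in terms of conductors, are due to St\"ohr \cite{St} for curves and to Patakfalvi and Waldron \cite{PW} in any dimension.
In \cite{NT}, Nagamachi and Takamatsu refined these results to exact formulas.
The purpose of this paper is to simplify their proofs.
We treat the three theorems of their introduction, each in the precise form given in the body of \cite{NT}, and we assume no result of that paper.

First, we consider the central result, which describes a base change of degree $p$.

\begin{thm}[{\cite[Theorem 5.5]{NT}}; see Theorem \ref{q} for the full statement]
\label{intro1}
Let $R$ be a discrete valuation ring over $K$ with normalized valuation $v$, and let $x\in K\setminus K^{p}$ be a $p$-th power in the residue field of $R$.
Suppose that $R\otimes_{K}K(x^{1/p})$ is a domain with finite normalization $(S,\fn)$, conductor $\cC$, and $\delta$-invariant $\delta$.
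Then $q=\sup_{r\in R}v(r^{p}-x)$ is a positive integer, and the ramification index $e$ of $S$ over $R$, $\cC$, and $\delta$ are given by
\[
(e,\,\cC,\,\delta)=
\begin{cases}
\bigl(p,\ \fn^{(p-1)(q-1)},\ (p-1)(q-1)/2\bigr)&(p\nmid q),\\
\bigl(1,\ \fn^{(p-1)q/p},\ (p-1)q/2\bigr)&(p\mid q).
\end{cases}
\]
\end{thm}

For $e=p$, the proof in \cite{NT} completes $R$, chooses a coefficient field, and solves a power series version of the Frobenius coin problem.
For $e=1$, it makes a separate count along a filtration.
We replace both by one formula.
If $r$ attains the supremum, $z=x^{1/p}-r$, and $\varpi$ is a uniformizer of $R$, then
\[
R\otimes_{K}K(x^{1/p})=\bigoplus_{j=0}^{p-1}Rz^{j}
\quad\subset\quad
S=\bigoplus_{j=0}^{p-1}R\,\frac{z^{j}}{\varpi^{\lfloor jq/p\rfloor}}.
\]
The element $z$ already occurs in \cite{NT}.
Integral bases of this shape are classical in number theory, where they come from Ore's method of Newton polygons (see \cite{Ore} and \cite{EMN}).

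Next, we consider Jacobian numbers.

\begin{thm}[{\cite[Theorem 7.5]{NT}}; see Theorem \ref{jac} for the full statement]
\label{intro2}
Suppose that $[K:K^{p}]<\infty$.
Let $R$ be the local ring of $C$ at a closed point and $R(1)$ the normalization of $R\otimes_{K}K^{1/p}$.
Then
\[
(p-1)\jac(R)=2p\dim_{K^{1/p}}R(1)/(R\otimes_{K}K^{1/p}).
\]
\end{thm}

As in \cite{NT}, we divide $K^{1/p}/K$ into steps of degree $p$.
The argument there passes to a separably closed field and follows the kernels of the maps between the modules of differentials of successive steps.
To compute these kernels, it proves a structure theorem presenting $\widehat{R}$ by generators and relations (\cite[Theorem 7.11]{NT}).
We instead add one more step to the tower, so that it ends at $R^{1/p}$, which is a copy of $R$.
The tower itself then presents the module of differentials by a triangular matrix, and the Jacobian ideal is generated by the product of the diagonal entries.

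The sum of the equalities of Theorem \ref{intro2} over all points of $C$ was obtained earlier by Gu \cite[Proposition 2.2]{Gu} from dualizing sheaves and the Riemann--Roch theorem.
That global statement does not separate the points or cover the general rings of Theorem \ref{jac}.
The idea of measuring a singularity degree by a derivative is found in \cite{BS}; see \cite{Ga} for an analogue in polynomial rings.
The uniformizer used in Proposition \ref{basis}.4, and the valuation of its derivative, also appear in \cite{Po}.

Finally, let $X$ be the base change of $C$ to an algebraic closure $k$ of $K$ and $\widetilde{X}$ its normalization.
Let $X_{i}$ be the base change to $k$ of the normalization of $C\otimes_{K}K^{1/p^{i}}$.

\begin{thm}[{\cite[Theorem 4.3]{NT}}; see Theorem \ref{pic} for the full statement]
\label{intro3}
For every $i\geq0$, we have
\[
\Ker(\Pic_{X/k}\to\Pic_{X_{i}/k})=\bigl(\Ker(\Pic_{X/k}\to\Pic_{\widetilde{X}/k})[p^{i}]\bigr)_{\red},
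\]
and this group is smooth, connected, and unipotent.
\end{thm}

Here our comparison of $k$-points is that of \cite{NT}.
The saving lies in the last clause, where a tangent space calculation and a family of line bundles over $\A^{1}$ replace the Weil restrictions and auxiliary singular curves of \cite[Sections 1 and 2]{NT}.

The paper is arranged as follows.
In Section \ref{simple}, we construct the integral basis and prove Theorem \ref{intro1}.
In Section \ref{jacsection}, we deduce Theorem \ref{intro2}.
In Section \ref{picsection}, which is independent of the other two, we prove Theorem \ref{intro3}.

\subsection*{Notation}
Throughout, $R$ is a discrete valuation ring of characteristic $p$, with field of fractions $F$, residue field $L$, uniformizer $\varpi$, and normalized valuation $v$.
We extend $v$ to $F^{1/p}$ by $v(b)=v(b^{p})/p$.
The valuation ring of this extension is $R^{1/p}$, the integral closure of $R$ in $F^{1/p}$.
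Hence the integral closure of $R$ in an intermediate field $E$ is the discrete valuation ring $E\cap R^{1/p}=\{b\in E\mid v(b)\geq0\}$.

\section{An integral basis for simple extensions}
\label{simple}
In this section, we calculate the normalization of $R$ in a purely inseparable extension of degree $p$.

\begin{not-dfn}
\label{setting}
For $x\in R\setminus R^{p}$, we put
\[
y=x^{1/p},\qquad A=R[y],\qquad q=q(x)=\sup_{r\in R}v(r^{p}-x).
\]
Let $(S,\fn)$ be the integral closure of $R$ in $F(y)$ and $e$ its ramification index over $R$.
We write $\delta$ for $\length_{R}(S/A)$ and $\cC$ for the {\it conductor}, i.e., the largest ideal of $S$ contained in $A$.
If $q<\infty$, we put $q^{*}=q$ when $p\mid q$, and $q^{*}=q-1$ otherwise.
\end{not-dfn}

If $x$ is a $p$-th power in $L$, then $A$ is local with residue field $L$.
In this case, $\delta$ equals the usual $\delta$-invariant $\length_{A}(S/A)$.

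\begin{thm}
\label{q}
Suppose that $R$ is a $K$-algebra and that $x\in K\setminus K^{p}$ is a $p$-th power in $L$.
Suppose also that $R\otimes_{K}K(x^{1/p})$ is a domain (so that it equals $A$) and that $S$ is finite over $R$.
\begin{enumerate}
\item We have $1\leq q<\infty$.
\item If $p\nmid q$, then $e=p$. Otherwise, $e=1$ and the residue degree is $p$.
\item If $e=p$, then $\cC=\fn^{(p-1)(q-1)}$ and $\delta=(p-1)(q-1)/2$.
\item If $e=1$, then $\cC=\fn^{(p-1)q/p}$ and $\delta=(p-1)q/2$; thus $p\mid\delta$ if $p\neq2$.
\item We have $q(x')=q(x)$ for all $x'\in K^{p}(x)\setminus K^{p}$. Thus $q(x)$ is the maximum of $v(r^{p}-x')$ over all such $x'$ and all $r\in R$.
\item The ring $R\otimes_{K}K(x^{1/p^{\infty}})$ is normal if and only if $q=1$.
\end{enumerate}
\end{thm}

The proof rests on the following standard observation.

\begin{lem}
\label{min}
Let $z\in F^{1/p}$ be a nonzero element with $v(z-c)\leq v(z)$ for all $c\in F$.
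Then, for all $c_{0},\ldots,c_{p-1}\in F$,
\[
v\Bigl(\sum_{j=0}^{p-1}c_{j}z^{j}\Bigr)=\min_{j}\bigl(v(c_{j})+jv(z)\bigr).
\]
\end{lem}

\begin{proof}
If $v(z)\notin\Z$, the nonzero terms have distinct valuations modulo $\Z$.
If $v(z)\in\Z$, we may rescale by powers of $\varpi$ so that $v(z)=0$ and $\min_{j}v(c_{j})=0$.
By hypothesis, the residue $\overline{z}$ is not in $L$.
As $\overline{z}^{p}\in L$, it has degree $p$ over $L$, so the sum has nonzero residue.
\end{proof}

\begin{prop}
\label{basis}
In Notation-Definition \ref{setting}, $S$ is finite over $R$ if and only if $q<\infty$.
In this case, the following hold:
\begin{enumerate}
\item If $p\nmid q$, then $e=p$. Otherwise, $e=1$ and the residue degree is $p$.
\item $\delta=(p-1)q^{*}/2$.
\item $\cC=\fn^{e(p-1)q^{*}/p}$.
\item There is $a\in S$ such that $S=R[a]$ and, writing $y=h(a)$ with $h\in R[X]$,
\[
2\length_{R}(S/A)=(p-1)\length_{R}(S/h'(a)S).
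\]
\end{enumerate}
\end{prop}

\begin{proof}
If $S$ is finite over $R$, then $\varpi^{N}S\subset A$ for some $N$.
For $r\in R$, we have $(y-r)/\varpi\notin A=\bigoplus_{j<p}Ry^{j}$, and hence $v(y-r)<N+1$.
Therefore, $q<\infty$.

Conversely, suppose that $q<\infty$, and choose $r\in R$ such that $z=y-r$ has valuation $q/p$.
We have $v(z-c)\leq v(z)$ for $c\in R$ by the definition of $q$, and for $c\in F\setminus R$ because the left-hand side is negative.
Thus Lemma \ref{min} applies to $z$ and gives
\begin{equation}
\label{eqbasis}
S=\bigoplus_{j=0}^{p-1}R\varpi^{-\lfloor jq/p\rfloor}z^{j},
\qquad\text{while}\qquad
A=\bigoplus_{j=0}^{p-1}Rz^{j}.
\end{equation}
In particular, $S$ is free of rank $p$ over $R$.

By Lemma \ref{min}, the value group of $F(y)$ is $\Z+(q/p)\Z$.
Together with $\dim_{L}S/\varpi S=p$, this shows assertion 1.

By \eqref{eqbasis}, we have $\delta=\sum_{j=1}^{p-1}\lfloor jq/p\rfloor$.
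Since $\lfloor jq/p\rfloor+\lfloor(p-j)q/p\rfloor=q^{*}$ for $0<j<p$, assertion 2 holds.

An element $\sum_{j}c_{j}z^{j}$ of $F(y)\setminus A$ has $v(c_{j})\leq-1$ for some $j$.
By Lemma \ref{min}, its valuation is at most $\mu=(p-1)q/p-1$, and $z^{p-1}/\varpi$ attains this bound.
Therefore, $bS\subset A$ if and only if $v(b)>\mu$.
This means that $\cC=\fn^{e\mu+1}$, which is assertion 3.

Finally, we show assertion 4.
Put $a=z^{m}\varpi^{n}$, where $(m,n)=(1,-q/p)$ if $p\mid q$, and $m,n$ are integers with $mq+np=1$ otherwise.
In both cases, $p\nmid m$ and $v(a)=(q-q^{*})/p$.
Lemma \ref{min} applies to $a$, since either $a\in F^{\times}z$ or $v(a)\notin\Z$.
As $0\leq jv(a)<1$ for $0\leq j<p$, it gives $S=\bigoplus_{j<p}Ra^{j}$.
Applying the $F$-derivation $d/dy$ of $F(y)$ to $y=h(a)$, we get $1=h'(a)\,ma/z$.
Hence $h'(a)$ has valuation $q^{*}/p$, and
\[
p\length_{R}(S/h'(a)S)=\length_{R}(S/\varpi^{q^{*}}S)=pq^{*}.
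\]
Now assertion 4 follows from assertion 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{q}]
We have $q\geq1$ since $x$ is a $p$-th power in $L$.
The rest of assertions 1--4 is contained in Proposition \ref{basis}.
Replacing $x$ by $x'$ does not change $K(x^{1/p})$, so it does not change $e$ or $\delta$.
These two numbers determine $q$, and assertion 5 follows.

It remains to show assertion 6.
If $R\otimes_{K}K(x^{1/p^{\infty}})$ is normal, then so is $A$ by faithful flatness.
Hence $\delta=0$ and $q=1$.
For the converse, consider any pair $(R,x)$ as in Notation-Definition \ref{setting} with $q\leq1$.
Then $A=S$ by \eqref{eqbasis}.
The derivation $d/dy$ of $A$ maps $\fn^{2}$ into $\fn$, and it maps $s^{p}-y$ to $-1$ for every $s\in A$.
Thus $s^{p}-y\notin\fn^{2}$, i.e., the pair $(A,y)$ again has $q\leq1$.
By induction, all the rings $R\otimes_{K}K(x^{1/p^{n}})$ are discrete valuation rings, so their union is normal.
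\end{proof}

\section{Jacobian numbers and genus changes}
\label{jacsection}
In this section, we apply Proposition \ref{basis}.4 along a tower from $R$ to $R^{1/p}$.
Suppose that $R$ is a $K$-algebra and $L$ is finite over $K$.

\begin{dfn}[cf.\,{\cite[Definitions 7.1 and 7.3]{NT}}]
Let $\Omega^{\mathrm{cont}}_{\widehat{R}/K}$ be the finitely generated $\widehat{R}$-module representing continuous $K$-derivations from $\widehat{R}$ to finitely generated $\widehat{R}$-modules.
The {\it Jacobian number} of $R$ is
\[
\jac(R)=\dim_{K}\bigl(\widehat{R}/\Fitt_{1}\Omega^{\mathrm{cont}}_{\widehat{R}/K}\bigr).
\]
Recall that, for a module presented with $n$ generators, $\Fitt_{1}$ is generated by the minors of size $n-1$ of the matrix of relations.
\end{dfn}

If $R$ is essentially of finite type over $K$, this is the usual number $\dim_{K}(R/\Fitt_{1}\Omega_{R/K})$.

\begin{thm}
\label{jac}
Suppose that $[K:K^{p}]=p^{c}<\infty$ and that $R\otimes_{K}K^{1/p}$ is a domain with finite normalization $R(1)$.
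Put $g=\dim_{K^{1/p}}R(1)/(R\otimes_{K}K^{1/p})$.
Then
\[
(p-1)\jac(R)=2pg.
\]
\end{thm}

\begin{proof}
First, we may assume that $R$ is complete.
Indeed, $\widehat{R}\otimes_{R}R(1)$ is the completion of the discrete valuation ring $R(1)$, and it contains $\widehat{R}\otimes_{K}K^{1/p}$ with the same finite length quotient as before.
It is therefore the normalization of that ring, and $g$ is unchanged.

Now $R$ is finite over $K[[\varpi]]$, which is free of rank $p^{c+1}$ over its subring of $p$-th powers.
Hence $R$ is finite over $R^{p}$ and $[F:F^{p}]=p^{c+1}$.
In particular, $\Omega_{R/K}$ is finitely generated.
Every derivation $R\to M$ is continuous, since it maps $\varpi^{n+1}R$ into $\varpi^{n}M$.
Thus $\Omega^{\mathrm{cont}}_{R/K}=\Omega_{R/K}$.
Put $T=R^{1/p}$.
The Frobenius map identifies the pair $(T,K^{1/p})$ with $(R,K)$, so
\[
\jac(R)=\dim_{K^{1/p}}\bigl(T/\Fitt_{1}\Omega_{T/K^{1/p}}\bigr).
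\]

Next, we construct the tower.
Write $K^{1/p}=K(y_{1},\ldots,y_{c})$, and put $K_{i}=K(y_{1},\ldots,y_{i})$ for $0\leq i\leq c$.
The field $F\otimes_{K}K^{1/p}=F(y_{1},\ldots,y_{c})$ has degree $p^{c}$ over $F$, so one more element $y_{c+1}\in T$ generates $F^{1/p}$ over it.
The rings $R_{i}=T\cap F(y_{1},\ldots,y_{i})$ form a chain of finite extensions of discrete valuation rings, each of degree $p$:
\[
R=R_{0}\subset R_{1}\subset\cdots\subset R_{c}=R(1)\subset R_{c+1}=T.
\]
Apply Proposition \ref{basis}.4 to each pair $(R_{i-1},y_{i}^{p})$.
We obtain $R_{i}=R_{i-1}[a_{i}]$ and $y_{i}=h_{i}(a_{i})$ with $h_{i}\in R_{i-1}[X]$; put $\lambda_{i}=h_{i}'(a_{i})$.
Since length over $R_{i-1}$ is proportional to dimension over $K$, we also obtain
\begin{equation}
\label{step}
2\dim_{K_{i}}(R_{i}/R_{i-1}[y_{i}])=(p-1)\dim_{K_{i}}(R_{i}/\lambda_{i}R_{i})\qquad(1\leq i\leq c).
\end{equation}
We add up these equalities.
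As $R_{i-1}[y_{i}]=R_{i-1}\otimes_{K_{i-1}}K_{i}$, the filtration of $R(1)$ by the subrings $R_{i}\otimes_{K_{i}}K^{1/p}$ shows that the left-hand sides have sum $2g$.

To treat the right-hand sides, note that $a_{i}^{p}\in R$ for every $i$, and that the monomials in the $a_{i}$ with exponents less than $p$ form an $R$-basis of $T$.
Hence
\[
T\simeq R[X_{1},\ldots,X_{c+1}]/(X_{i}^{p}-a_{i}^{p})_{1\leq i\leq c+1},
\]
and $\Omega_{T/R}$ is free on $da_{1},\ldots,da_{c+1}$.
Every derivation of $T$ kills $T^{p}=R\supset K$, so
\[
\Omega_{T/K^{1/p}}=\Omega_{T/R}/\langle dy_{1},\ldots,dy_{c}\rangle.
\]
The coefficients of $h_{i}$ lie in $R[a_{1},\ldots,a_{i-1}]$, and therefore
\[
dy_{i}\in\lambda_{i}\,da_{i}+\langle da_{1},\ldots,da_{i-1}\rangle.
\]
Thus the $c\times(c+1)$ matrix of relations is a triangular matrix with diagonal $\lambda_{1},\ldots,\lambda_{c}$, followed by a zero column.
We conclude that $\Fitt_{1}\Omega_{T/K^{1/p}}=\lambda_{1}\cdots\lambda_{c}T$.
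Since $T$ is free of rank $p\,[K^{1/p}:K_{i}]$ over $R_{i}$, we get
\[
\jac(R)=\sum_{i=1}^{c}\dim_{K^{1/p}}(T/\lambda_{i}T)=p\sum_{i=1}^{c}\dim_{K_{i}}(R_{i}/\lambda_{i}R_{i}).
\]
Hence the right-hand sides of \eqref{step} have sum $(p-1)\jac(R)/p$, as required.
\end{proof}

\section{Torsion in the Picard schemes of regular curves}
\label{picsection}
In this section, we prove Theorem \ref{intro3}.
Let $C$, $k$, $X$, $X_{i}$, and $\widetilde{X}$ be as in the Introduction, and put
\[
G=\Ker(\Pic_{X/k}\to\Pic_{\widetilde{X}/k}),\qquad G_{i}=\Ker(\Pic_{X/k}\to\Pic_{X_{i}/k}).
\]
We regard $\cO_{X_{i}}$ and $\cO_{\widetilde{X}}$ as sheaves on $X$ by direct image.

We use the following textbook facts.
For a proper integral curve $Y$ over $k$, the scheme $\Pic_{Y/k}$ is smooth with Lie algebra $H^{1}(Y,\cO_{Y})$, and $\Pic^{0}_{Y/k}$ is an abelian variety if $Y$ is smooth (\cite[8.4.1, 8.4.2, and 9.2.3]{BLR}).
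A smooth connected commutative algebraic group over $k$ is an extension of an abelian variety by the product of a torus and a unipotent group (\cite[9.2.1 and 9.2.2]{BLR}).
A unipotent group over $k$ is split if and only if it is smooth and connected (\cite[Corollary 14.3.10]{Sp}).

\begin{thm}
\label{pic}
For every $i\geq0$, we have $G_{i}=G[p^{i}]_{\red}$.
This is the largest subgroup of $G$ which is $p^{i}$-torsion, smooth, connected, and unipotent (equivalently, $p^{i}$-torsion, split, and unipotent).
Moreover, $G=G_{i}$ for large $i$, and $\Pic^{0}_{X/k}/G$ is an abelian variety.
\end{thm}

\begin{rem}
The last sentence identifies $G$ with the group so named in \cite[Theorem 4.3]{NT}.
That theorem also lists the kernel of the restriction of $\Pic_{X/k}\to\Pic_{X_{i}/k}$ to $G$, which is $G\cap G_{i}=G_{i}$.
\end{rem}

We need one case of \cite[Lemma 3.2]{NT}, whose argument we include for completeness.

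\begin{lem}
\label{roots}
$\cO_{X_{i}}$ is the sheaf of rational functions $f$ on $X$ with $f^{p^{i}}\in\cO_{X}$.
\end{lem}

\begin{proof}
Put $n=p^{i}$ and $K'=K^{1/n}$.
Let $E$ be the function field of $C$ and $\Spec B$ a nonempty affine open subset.
Since $B$ is normal, the normalization of $B\otimes_{K}K'$ is $B_{i}=(E\otimes_{K}K')\cap B^{1/n}$.
By flatness,
\[
B_{i}\otimes_{K'}k=(E\otimes_{K}k)\cap(B^{1/n}\otimes_{K'}k)\quad\text{in }E^{1/n}\otimes_{K'}k.
\]
As $k$ is perfect, $b\otimes t\mapsto b^{n}\otimes t^{n}$ is an isomorphism $E^{1/n}\otimes_{K'}k\to E\otimes_{K}k$.
It carries $B^{1/n}\otimes_{K'}k$ onto $B\otimes_{K}k$ and restricts to $f\mapsto f^{n}$ on $E\otimes_{K}k=k(X)$.
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pic}]
By Lemma \ref{roots}, we have $\cO_{X}\subset\cO_{X_{i}}\subset\cO_{\widetilde{X}}$, and $X_{i}\to X$ is a universal homeomorphism.
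Let $\Sigma$ be the finite set of singular points of $X$.
For $Y=X_{i}$ or $\widetilde{X}$, the cohomology sequence of $\cO_{X}^{\times}\subset\cO_{Y}^{\times}$ gives
\[
\Ker(\Pic X\to\Pic Y)=\bigoplus_{s\in\Sigma}\cO_{Y,s}^{\times}/\cO_{X,s}^{\times}.
\]
Hence $G_{i}(k)=G(k)[p^{i}]$ by Lemma \ref{roots}.
The map $H^{1}(\cO_{X})\to H^{1}(\cO_{X_{i}})$ is surjective, because $\cO_{X_{i}}/\cO_{X}$ has finite support.
Therefore, $\Pic_{X/k}\to\Pic_{X_{i}/k}$ is smooth.
Its kernel $G_{i}$ is then smooth, and so $G_{i}=G[p^{i}]_{\red}$.

Next, we show that $G_{i}$ is connected.
Represent a point of $G_{i}(k)$ by units $f_{s}\in\cO_{X_{i},s}^{\times}$, scaled so that $f_{s}(s)=1$.
Let $t$ be the coordinate of $\A^{1}$.
Each function $1+t(f_{s}-1)$ is a unit near $\{s\}\times\A^{1}$.
Together they define a global section of $\cO^{\times}_{X_{i}\times\A^{1}}/\cO^{\times}_{X\times\A^{1}}$, since this sheaf is supported on $\Sigma\times\A^{1}$.
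Its coboundary is a line bundle on $X\times\A^{1}$ which becomes trivial on $X_{i}\times\A^{1}$.
The resulting morphism $\A^{1}\to G_{i}$ sends $0$ to the identity and $1$ to the given point.

Being killed by $p^{i}$, the smooth connected group $G_{i}$ has no abelian or toric part, so it is unipotent.
It contains every smooth $p^{i}$-torsion subgroup of $G$ because it equals $G[p^{i}]_{\red}$.

Finally, with $B_{i}$ as in the proof of Lemma \ref{roots}, $\bigcup_{i}B_{i}$ is a normal algebra over the perfect field $K^{1/p^{\infty}}$.
It stays normal after the separable extension to $k$, so $\bigcup_{i}\cO_{X_{i}}=\cO_{\widetilde{X}}$.
By coherence, $X_{i}=\widetilde{X}$, and thus $G_{i}=G$, for large $i$.
The homomorphism $\Pic^{0}_{X/k}\to\Pic^{0}_{\widetilde{X}/k}$ is then smooth, hence surjective, and its kernel is $G$.
\end{proof}

\end{document}
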